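\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\He}{He}
\newcommand{\E}{\mathbb E}
\newcommand{\bn}{\mathbf n}
\allowdisplaybreaks

\begin{document}

\title[High moments of derivatives]
{High moments of derivatives of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-$k$ asymptotics of the leading coefficients in the $2k$th moments of derivatives of the characteristic polynomial of a random unitary matrix. These coefficients enter the conjectured moments of derivatives of the Riemann zeta function. For the first derivative we prove the relation $b_k\sim4^{-k}g_k$, with $g_k$ the Keating--Snaith constant, which Conrey, Rubinstein, and Snaith observed numerically. For the $n$th derivative the analogous relation acquires the factor $e^{n(n-1)/2}$. We also solve the problem for every derivative of the analogue of Hardy's function, where the answer is governed by the smallest nonnegative zero of a Hermite polynomial, and we treat mixed moments. All formulas have relative error $O(1/k)$. The proof writes the coefficients as correlation functions of a matrix model with an external field and estimates this model using its determinant representation and a constraint equation.
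\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The characteristic polynomial of a Haar-distributed matrix $U\in U(N)$ is the standard model for the Riemann zeta function on the critical line. If $e^{i\vartheta_1},\dots,e^{i\vartheta_N}$ are the eigenvalues of $U$, we set
\[
\Lambda(s)=\det(1-sU^\dagger),\qquad
Z(\theta)=\prod_{l=1}^N2\sin\frac{\theta-\vartheta_l}{2}.
\]
The real function $Z$, defined up to a sign, plays the role of Hardy's function, and
\begin{equation}\label{LZ}
\Lambda(e^{i\theta})=\varkappa\, e^{iN\theta/2}Z(\theta),\qquad |\varkappa|=1,
\end{equation}
with $\varkappa$ independent of $\theta$.

Keating and Snaith \cite{KS} computed the moments of $|\Lambda(1)|$, and Hughes \cite{Hu} began the study of joint moments with the first derivative. The leading coefficients of these moments were expressed through determinants of Bessel functions by Conrey, Rubinstein, and Snaith \cite{CRS}, through sums over partitions by Dehaye \cite{Deh} and Winn \cite{Winn}, and through Painlev\'e transcendents in \cite{FW}, \cite{Bas}, \cite{Bai}. Assiotis, Keating, and Warren \cite{AKW} treated real exponents.

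Higher derivatives were considered by Barhoumi-Andr\'eani \cite{BA} and by Keating and Wei \cite{KW}, and then in \cite{AGKW} and \cite{GMS}; see also the recent combinatorial approach of Snape \cite{Sn}. These works give exact expressions for a moment of fixed order $2k$, and the complexity of the expressions grows rapidly with $k$.

We first recall the two results from which our problem arises.

\begin{theorem}[Keating and Snaith, \cite{KS}]
For a positive integer $k$,
\[
\lim_{N\to\infty}N^{-k^2}\,\E|\Lambda(1)|^{2k}=g_k:=\prod_{j=0}^{k-1}\frac{j!}{(k+j)!}.
\]
\end{theorem}

\begin{theorem}[Conrey, Rubinstein, and Snaith, \cite{CRS}]
For a positive integer $k$, the following limits exist:
\[
b_k=\lim_{N\to\infty}N^{-k^2-2k}\,\E|\Lambda'(1)|^{2k},\qquad
b'_k=\lim_{N\to\infty}N^{-k^2-2k}\,\E|Z'(0)|^{2k}.
\]
\end{theorem}

It is conjectured in \cite{CRS} that the mean of $|\zeta'(\frac12+it)|^{2k}$ over $[0,T]$ is asymptotic to $b_k(\log T)^{k^2+2k}$ times the usual arithmetic factor. The same paper reports the numerical observation
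\begin{equation}\label{CRS}
b_k\sim4^{-k}g_k,\qquad k\to\infty,
\end{equation}
and explains it heuristically: high moments are dominated by matrices for which $|\Lambda(1)|$ is very large, and differentiation should then produce only a factor $N/2$. To our knowledge, (\ref{CRS}) has remained unproved, and no asymptotic equivalent has been known for $b'_k$ or for higher derivatives.

For a sequence $\bn=(n_1,\dots,n_k)$ of nonnegative integers with sum $|\bn|$, put
\begin{equation}\label{def}
b(\bn)=\lim_{N\to\infty}\frac{\E\prod_{j=1}^k|\Lambda^{(n_j)}(1)|^2}{N^{k^2+2|\bn|}},\qquad
b'(\bn)=\lim_{N\to\infty}\frac{\E\prod_{j=1}^k|Z^{(n_j)}(0)|^2}{N^{k^2+2|\bn|}}.
\end{equation}
The {\bf asymptotic problem} addressed here is to determine these numbers, up to a factor tending to one, when $k\to\infty$ and the orders $n_j$ stay bounded.

We proceed in the following order. In Sec.~\ref{s:model}, we write (\ref{def}) as correlation functions of an integral over $(2k\times2k)$-matrices with an external field. In Sec.~\ref{s:det}, we represent this integral as a ratio of determinants and bound all its Schur coefficients. In Sec.~\ref{s:limit}, we combine this bound with a constraint equation and find the large-$k$ form of the integral. In Sec.~\ref{s:first}, we evaluate all even joint moments of $Z$ and $Z'$, uniformly in the exponents, and prove (\ref{CRS}) in the form
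\[
b_k=4^{-k}g_k\Bigl(1+\frac1{4k}+\frac3{32k^2}+O(k^{-3})\Bigr).
\]
In Sec.~\ref{s:general}, we pass to arbitrary derivatives and their mixed moments. For every fixed $n$ we obtain, with relative error $O(1/k)$,
\[
b(n,\dots,n)\sim e^{n(n-1)/2}\,4^{-nk}g_k,\qquad
b'(n,\dots,n)\sim C_n\,\frac{g_k}{(8k)^{nk}}\max_{u\in\mathbb R}\Bigl|\frac{d^n}{du^n}e^{-u^2/2}\Bigr|^{2k},
\]
with an explicit constant $C_n$. Two elementary estimates are proved in Appendix~\ref{s:app}.

Everywhere below, $k$ is a positive integer and $M=2k$. Our notation for symmetric functions is that of \cite{Mac}: $s_\lambda$ are the Schur functions and $p_a$ are the power sums.

\section{The model}\label{s:model}

We start from the autocorrelation formula of \cite{CFKRS}, \cite{BG},
\[
\E\prod_{j=1}^k\det(1-x_jU^\dagger)\det(1-x_{k+j}^{-1}U)
=(x_{k+1}\cdots x_{M})^{-N}s_{(N^k)}(x_1,\dots,x_M).
\]
By (\ref{LZ}), it is equivalent to the identity of entire functions
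\begin{equation}\label{auto}
\E\prod_{j=1}^MZ(\theta_j)=e^{-iN\sum_j\theta_j/2}\,s_{(N^k)}(e^{i\theta_1},\dots,e^{i\theta_M}).
\end{equation}
Weyl's character formula and the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} give
\[
\frac{s_\lambda(e^{t_1},\dots,e^{t_M})}{s_\lambda(1^M)}
=\prod_{i<j}\frac{t_i-t_j}{e^{t_i}-e^{t_j}}
\int_{U(M)}dV\,e^{\tr[\diag(t_j)\,V\diag(\lambda_j+M-j)V^\dagger]},
\]
where $dV$ is the Haar probability measure. We take $\lambda=(N^k)$ and $t_j=i\theta_j=2y_j/N$, and use
\[
s_{(N^k)}(1^M)=\prod_{i,j=1}^k\frac{N+i+j-1}{i+j-1}\sim g_kN^{k^2}.
\]
Then (\ref{auto}) yields, locally uniformly in $y\in\mathbb C^M$,
\begin{equation}\label{scaling}
\lim_{N\to\infty}N^{-k^2}\,\E\prod_{j=1}^MZ(-2iy_j/N)=g_k\Phi(y),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(y)=\bigl\langle e^{\tr YJ}\bigr\rangle,\qquad
Y=\diag(y_j),\qquad J=V\diag(1^k,(-1)^k)V^\dagger,
\end{equation}
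and angular brackets denote the average over $V$. The matrix $Y$ is the external field of the model. We write $J_j$ for the diagonal entries of $J$.

Locally uniform convergence allows us to differentiate (\ref{scaling}) at $y=0$, with $\partial_\theta=\frac{iN}2\partial_y$. Further, $\Lambda^{(n)}(1)$ is obtained by applying $D(D-1)\cdots(D-n+1)$, with $D=-i\partial_\theta$, to $\Lambda(e^{i\theta})$ at $\theta=0$. By (\ref{LZ}), $D$ acts on $Z$ as $\frac N2-i\partial_\theta=\frac N2(1+\partial_y)$. In the complex conjugate factor it acts as $\frac N2(1-\partial_y)$. Keeping the highest power of $N$ proves the next lemma.

\begin{lm}\label{lm:model}
The limits (\ref{def}) exist and are equal to
\begin{align}
b(\bn)&=4^{-|\bn|}g_k\Bigl\langle\prod_{j=1}^k(1+J_j)^{n_j}(1-J_{k+j})^{n_j}\Bigr\rangle,\label{bJ}\\
b'(\bn)&=(-4)^{-|\bn|}g_k\Bigl\langle\prod_{j=1}^kJ_j^{n_j}J_{k+j}^{n_j}\Bigr\rangle.\label{b'J}
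\end{align}
\end{lm}

\begin{remark}
The large-$M$ expansion of integrals such as (\ref{Phi}) is known in every fixed degree in $y$ \cite{IZ}, \cite{Col}. In Lemma~\ref{lm:model}, however, the degree is proportional to $M$, and for odd $n_j$ the integrand in (\ref{b'J}) changes sign. We therefore need an estimate valid in all degrees at once.
\end{remark}

\section{The determinant representation}\label{s:det}

\subsection{Hook coefficients}
Let $G(y,x)$ be a formal power series with $G(x,x)=1$. We write it as
\begin{equation}\label{hook}
G(y,x)=1+(y-x)\sum_{a,l\ge0}A_{al}\,y^a(-x)^l
\end{equation}
and associate with it the symmetric function
\begin{equation}\label{tau}
\tau_G=\sum_\lambda\det\|A_{a_il_j}\|_{i,j=1}^r\;s_\lambda,
\end{equation}
where $\lambda=(a_1,\dots,a_r\,|\,l_1,\dots,l_r)$ in Frobenius notation. Define series $v_l$ by
\[
\frac{G(y,x)}{1-x/y}=\sum_{l\ge0}v_l(y)x^l,\qquad\text{so that}\qquad
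v_l(y)=y^{-l}+(-1)^l\sum_{a\ge0}A_{al}\,y^{a+1}.
\]
In $M$ variables we then have
\begin{equation}\label{ratio}
\tau_G(y_1,\dots,y_M)=\frac{\det\|y_j^{M-1}v_{i-1}(y_j)\|_{i,j=1}^M}{\prod_{i<j}(y_i-y_j)}.
\end{equation}
Indeed, by the Cauchy--Binet formula, the coefficient of $s_\lambda$ on the right is the minor of the coefficient matrix of $v_0,\dots,v_{M-1}$ taken at the exponents $\lambda_i-i+1$. These exponents are the numbers $a_i+1$ and the numbers $-l$ with $0\le l<M$, $l\notin\{l_1,\dots,l_r\}$. Moving the rows $l_1,\dots,l_r$ to the top produces the sign $(-1)^{\sum l_j}$ and makes the minor block triangular, with diagonal blocks $\|(-1)^{l_j}A_{a_il_j}\|$ and the unit matrix.

Now let $f$ be a power series with $f(0)=1$, and put $\widetilde G=G(y,x)f(x)/f(y)$. Passing from $G$ to $\widetilde G$ divides every $v_l$ by $f(y)$ and performs a unitriangular transformation of these series. Hence
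\begin{equation}\label{gauge}
\tau_G(y_1,\dots,y_M)=\tau_{\widetilde G}(y_1,\dots,y_M)\prod_{j=1}^Mf(y_j).
\end{equation}

\subsection{The Bessel kernel}
We use the expansion $e^{\tr X}=\sum_\lambda s_\lambda(X)/H_\lambda$, where $H_\lambda$ is the product of hook lengths, and the formula $\langle s_\lambda(XVX'V^\dagger)\rangle=s_\lambda(X)s_\lambda(X')/s_\lambda(1^M)$. As $1+J$ is twice a projection of rank $k$, they give
\begin{equation}\label{Schur}
e^{p_1(y)}\Phi(y)=\sum_\lambda\frac{s_\lambda(y)}{H_\lambda}\prod_{(i,j)\in\lambda}\varrho(j-i),
\qquad
\varrho(c)=\begin{cases}\dfrac{2(k+c)}{2k+c},&c>-k,\\[2mm]0,&c\le-k.\end{cases}
\end{equation}
By Giambelli's formula, $1/H_\lambda=\det\|1/(a_i!\,l_j!\,(a_i+l_j+1))\|$. Since $\varrho(0)=1$, the series (\ref{Schur}) is therefore $\tau_{G_0}$ with
\[
G_0(y,x)=1+(y-x)\int_0^1\alpha(ty)\beta(tx)\,dt,
\]
where
\[
\alpha(y)=\sum_{a\ge0}\varrho(1)\cdots\varrho(a)\frac{y^a}{a!},\qquad
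\beta(x)=\sum_{l\ge0}\varrho(-1)\cdots\varrho(-l)\frac{(-x)^l}{l!}.
\]

To evaluate the integral, introduce
\begin{equation}\label{psichi}
\psi(y)=e^{-y}\Bigl(1+\int_0^y\alpha\Bigr),\qquad
\chi(x)=e^{x}\Bigl(1-\int_0^x\beta\Bigr).
\end{equation}
Thus $\psi(y)=\Phi(y,0,\dots,0)$, $\alpha=e^y(\psi+\psi')$, and $\beta=e^{-x}(\chi-\chi')$. The Taylor coefficients $c_m$ of the two expressions in parentheses satisfy $(m+1)(2k\pm m)c_{m+1}=\pm2(k\pm m)c_m$, with upper signs for the first and lower signs for the second. These recurrences are equivalent to the Bessel-type equations
\begin{equation}\label{Bessel}
y\psi''+M\psi'=y\psi,\qquad x\chi''-M\chi'=x\chi.
\end{equation}
In particular, $\psi'(0)=\chi'(0)=0$. Equations (\ref{Bessel}) imply
\[
\frac d{dt}\Bigl[e^{t(y-x)}\bigl(\psi(ty)\chi(tx)-\psi'(ty)\chi'(tx)\bigr)\Bigr]
=(y-x)\alpha(ty)\beta(tx),
\]
whence $G_0=e^{y-x}\bigl(\psi(y)\chi(x)-\psi'(y)\chi'(x)\bigr)$.

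We apply (\ref{gauge}) with $f(y)=e^y\psi(y)$. Put $\phi=\psi'/\psi$ and $\omega=\chi'/\chi$. The relation $G_0(x,x)=1$ reads $\psi\chi(1-\phi\omega)=1$, so we obtain
\begin{equation}\label{G1}
\Phi(y)=\tau_{G_1}(y)\prod_{j=1}^M\psi(y_j),\qquad
G_1(y,x)=\frac{1-\phi(y)\omega(x)}{1-\phi(x)\omega(x)}.
\end{equation}

\subsection{Bounding the coefficients}
We show in Appendix~\ref{s:app} that $\phi$ and $\omega$ are holomorphic and bounded by $1/2$ in the closed disc of radius $k/10$. So $|G_1-1|\le2/3$ in the corresponding bidisc. Cauchy's estimate for $(G_1-1)/(y-x)$ on the torus $|y|=k/10$, $|x|=k/20$ shows that the coefficients (\ref{hook}) of $G_1$ satisfy
\[
|A_{al}|\le(20/k)^{a+l+1}.
\]
For a partition $\lambda$ of $d$ with Frobenius rank $r$, we have $r!\le2^{r^2}\le2^d$. Its coefficient in $\tau_{G_1}$ is thus at most $(40/k)^d$ in modulus.

We next pass to power sums. The coefficient of $p_\mu$ in $s_\lambda$ is a character value divided by $z_\mu$, the order of the centralizer of a permutation of type $\mu$. The squares of the character values on this class sum to $z_\mu$, and there are at most $2^d$ partitions of $d$. The Cauchy--Schwarz inequality now gives the following result.

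\begin{lm}\label{lm:det}
We have $\Phi(y)=\Theta(y)\prod_{j=1}^M\psi(y_j)$, where
\[
\Theta=\sum_\mu\Theta_\mu\,p_\mu,\qquad\Theta_\varnothing=1,\qquad
|\Theta_\mu|\le\frac1{\sqrt{z_\mu}}\Bigl(\frac{160}M\Bigr)^{|\mu|}
\]
for all $k$ and all partitions $\mu$.
\end{lm}

\begin{remark}
Formulas (\ref{tau})--(\ref{gauge}) are standard in the theory of KP tau functions (see \cite{HB}), and (\ref{Schur}) is a hypergeometric tau function in the sense of Orlov and Scherbin \cite{OS}. Ratios of determinants of the form (\ref{ratio}) are characteristic of generalized Kontsevich models \cite{GKM}. If only $r\le k$ of the $y_j$ are nonzero, $\Phi$ is proportional to the integral of $\det(1-X^2)^{k-r}e^{\tr YX}$ over Hermitian $(r\times r)$-matrices with $-1<X<1$. This is a two-logarithm model \cite{ChP}, whose determinant form is given in \cite[Sec.~2]{AC}.
\end{remark}

\section{The large-$k$ limit}\label{s:limit}

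\subsection{A uniform bound}
For $w\in\mathbb C^M$ we introduce the mean and the central moments
\[
\overline w=\frac1M\sum_jw_j,\qquad m_a=\frac1M\sum_j(w_j-\overline w)^a,
\]
so that $m_0=1$ and $m_1=0$, and we define $R$ by
\begin{equation}\label{R}
\Phi(\sqrt M\,w)=e^{Mm_2/2}R.
\end{equation}
Because $\tr J=0$, the left side equals $\Phi(y)$ at $y_j=\sqrt M(w_j-\overline w)$. For these arguments, $p_1(y)=0$ and $p_a(y)=M^{1+a/2}m_a$. Writing $\phi(y)=\sum\phi_my^m$, we find from Lemma~\ref{lm:det} that
\begin{equation}\label{Rformal}
R=\Theta\,\exp\Bigl(\sum_{a\ge2}\gamma_am_a\Bigr),\qquad
\gamma_a=\frac{\phi_{a-1}}aM^{1+a/2}-\frac M2\delta_{a,2}.
\end{equation}

We regard (\ref{Rformal}) as a formal series in independent symbols $m_2,m_3,\dots$, with $\deg m_a=a$. For such a series $S=\sum S_\mu m_{\mu_1}m_{\mu_2}\cdots$ and $K\ge1$, put
\[
\|S\|_K=\sum_\mu|S_\mu|K^{|\mu|}.
\]
These norms are submultiplicative. We write $S=O(\epsilon_M)$ if, for every fixed $K$, we have $\|S\|_K\le C_K\epsilon_M$ for all sufficiently large $M$.

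By (\ref{phi-coef}), the coefficients $\gamma_a$ vanish for odd $a$, and
\[
\gamma_2=-\tfrac12+O(1/M),\qquad\gamma_4=-\tfrac14+O(1/M),\qquad
|\gamma_a|\le2^aM^{2-a/2}\quad(a\ge6).
\]
The exponential in (\ref{Rformal}) is therefore $e^{-m_2/2-m_4/4}+O(1/M)$.

As $z_\mu$ is at least the product of the factorials of the multiplicities of the parts of $\mu$, Lemma~\ref{lm:det} gives the termwise bound
\[
\|\Theta\|_K\le\prod_{a\ge2}\sum_{i\ge0}\frac{\varepsilon_a^{\,i}}{\sqrt{i!}},
\qquad\varepsilon_a=(160K)^aM^{1-a/2}.
\]
Here $\varepsilon_2$ is independent of $M$, $\varepsilon_3=O(M^{-1/2})$, and $\sum_{a\ge4}\varepsilon_a=O(1/M)$. Hence $\Theta=O(1)$ and $R=O(1)$. Moreover, a monomial of even degree that is not a power of $m_2$ contains either $m_3^2$ or some $m_a$ with $a\ge4$. All such monomials together contribute $O(1/M)$ to $\Theta$.

Two observations let us transfer identities from functions of $w$ to formal series. First, the functions $m_2,\dots,m_M$ are algebraically independent, so a homogeneous identity of degree at most $M$ between functions also holds between symbols. Second, if $S=O(1)$, then the part of $S$ of degree greater than $M$ is $O(2^{-M})$, since its $K$-norm is at most $2^{-M}\|S\|_{2K}$.

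The matrices $J$ and $-J$ have the same distribution, so $\Phi$ is even. By the two observations, the odd part of the series $R$ is $O(2^{-M})$. Consequently,
\begin{equation}\label{RT}
R=e^{-m_4/4}\,T(m_2)+O(1/M),\qquad T=O(1),\quad T(0)=1,
\end{equation}
for a series $T$ in one variable, which may depend on $M$.

\subsection{The constraint equation}
To find $T$, consider $\langle e^{\sqrt M\tr WJ}\rangle$ as a function of a traceless Hermitian matrix $W$, so that $m_a=M^{-1}\tr W^a$. Let $\Delta$ be the Laplacian on the space of these matrices, which has dimension $M^2-1$ and scalar product $\tr WW'$. Since $\tr J=0$ and $\tr J^2=M$, our function is an eigenfunction of $\Delta$ with eigenvalue $M^2$. Substituting (\ref{R}), we get
\begin{equation}\label{constraint}
\Delta R+2\mathcal DR+(Mm_2-1)R=0,
\end{equation}
where $\mathcal D$ multiplies each homogeneous component by its degree.

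For an orthonormal basis $\{e\}$ of this space, $\sum_e\tr(XeX'e)=\tr X\tr X'-M^{-1}\tr XX'$, and the gradient of $\tr W^a$ is $a(W^{a-1}-m_{a-1})$. Therefore
\begin{align*}
M^{-1}\Delta m_a&=a\sum_{i+j=a-2}m_im_j-\frac{a(a-1)}{M^2}m_{a-2},\\
M^{-1}\nabla m_a\cdot\nabla m_c&=\frac{ac}{M^2}\,(m_{a+c-2}-m_{a-1}m_{c-1}).
\end{align*}
Thus $M^{-1}\Delta=D_0+M^{-2}D_1$, where the operators $D_0,D_1$ on formal series do not depend on $M$, and $D_0$ is a derivation with
\[
D_0m_2=2,\qquad D_0m_4=8m_2.
\]
Each of $D_0,D_1$ sends a monomial of degree $d$ to a combination of monomials of degree $d-2$ whose coefficients have total modulus at most $3d^2$. Hence $D_0$, $D_1$, and $\mathcal D$ are bounded from $\|\cdot\|_{2K}$ to $\|\cdot\|_K$, and they preserve our $O$-estimates.

We divide (\ref{constraint}) by $M$ and use the two observations again. The result is $(D_0+m_2)R=O(1/M)$, which by (\ref{RT}) means
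\[
2T'-m_2T=O(1/M).
\]
Multiplying by $e^{-m_2^2/4}$ and integrating in $m_2$ from zero, we get $T=e^{m_2^2/4}+O(1/M)$. This establishes our main estimate.

\begin{lm}\label{lm:R}
In each of the norms $\|\cdot\|_K$,
\[
R=\exp\Bigl(\frac{m_2^2-m_4}4\Bigr)+O(1/M).
\]
\end{lm}

\begin{remark}
The exponent agrees with the quartic term of the planar expansion in \cite{IZ}, \cite{Col}. For uniform complex asymptotics of general Harish-Chandra--Itzykson--Zuber integrals, see Novak \cite{Nov}. We do not use these results.
\end{remark}

\subsection{Averages of products}
Write the function $R$ as a Taylor series $\sum_{\mathbf a}R_{\mathbf a}w_1^{a_1}\cdots w_M^{a_M}$. Given complex numbers $t_{j,a}$, where $1\le j\le M$ and $a\ge0$, such that
\begin{equation}\label{t-bound}
t_{j,0}=1,\qquad|t_{j,a}|\le K^a,
\end{equation}
let $\mathcal L_t$ be the linear functional that sends $\prod_jw_j^{a_j}$ to $\prod_jt_{j,a_j}$. Put
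\[
\overline t_a=\frac1M\sum_jt_{j,a},\qquad
m_a(t)=\sum_{i=0}^a\binom ai\overline t_i\,(-\overline t_1)^{a-i}.
\]
Then $|m_a(t)|\le(2K)^a$.

Consider a product of normalized power sums $p_{c_1}(w)/M,\dots,p_{c_r}(w)/M$ of total degree $d$. It is an average over $r$-tuples of indices, and the proportion of tuples with a repeated index is at most $r^2/(2M)$. Its image under $\mathcal L_t$ therefore differs from $\overline t_{c_1}\cdots\overline t_{c_r}$ by at most $d^2K^d/M$.

A monomial of degree $d$ in the $m_a$ is a combination of such products with coefficients of total modulus at most $2^d$. As $d^2\le2^{d+1}$, the number $\mathcal L_t(R)$ differs from the value of the formal series $R$ at $m_a=m_a(t)$ by at most $2\|R\|_{4K}/M$. Lemma~\ref{lm:R} then has the following consequence.

\begin{lm}\label{lm:L}
For fixed $K$, uniformly in $t$ satisfying (\ref{t-bound}),
\[
\mathcal L_t(R)=\exp\Bigl(\frac{m_2(t)^2-m_4(t)}4\Bigr)+O(1/k).
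\]
\end{lm}

These functionals arise as follows. For a polynomial $f$, put $\widehat f(x)=\E f(x+\xi)$, where $\xi$ is a standard real Gaussian variable. Then
\[
f(\partial_w)\bigl[w^ae^{w^2/2+xw}\bigr]_{w=0}=\widehat f^{\,(a)}(x).
\]
Since $Mm_2=p_2(w)-p_1(w)^2/M$, we also have
\[
e^{Mm_2/2}=\sqrt{\frac k\pi}\int_{\mathbb R}du\,e^{-ku^2}\prod_{j=1}^Me^{w_j^2/2+iuw_j}.
\]
Applying $\prod_jf_j(\partial_{w_j})$ to (\ref{R}) at $w=0$ now gives an exact formula.

\begin{lm}\label{lm:int}
For any polynomials $f_1,\dots,f_M$,
\[
\Bigl\langle\prod_{j=1}^Mf_j(\sqrt MJ_j)\Bigr\rangle=\sqrt{\frac k\pi}\int_{\mathbb R}du\,e^{-ku^2}P(u),
\qquad P(u)=\sum_{\mathbf a}R_{\mathbf a}\prod_{j=1}^M\widehat f_j^{\,(a_j)}(iu).
\]
Here $P$ is a polynomial. At every complex $u$ for which no $\widehat f_j(iu)$ vanishes,
\[
P(u)=\mathcal L_t(R)\prod_{j=1}^M\widehat f_j(iu),\qquad
t_{j,a}=\widehat f_j^{\,(a)}(iu)\big/\widehat f_j(iu).
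\]
\end{lm}

\section{Moments of the first derivative}\label{s:first}

\subsection{Joint moments of $Z$ and $Z'$}
Let $b'_{k,h}=b'(1^h,0^{k-h})$ be the leading coefficient of $\E\,Z(0)^{2k-2h}Z'(0)^{2h}$. By (\ref{b'J}) and symmetry, $b'_{k,h}/g_k$ is $(-4M)^{-h}$ times the coefficient of $w_1\cdots w_{2h}$ in $\Phi(\sqrt M\,w)$.

We may compute this coefficient modulo all $w_j^2$. With $x=\overline w$, we then have $m_a\equiv(1-a)(-x)^a$. So (\ref{R}) and Lemma~\ref{lm:R} give
\[
\Phi(\sqrt M\,w)\equiv e^{-kx^2}\sum_d\rho_dx^d,\qquad
\sum_d\bigl|\rho_d-[x^d]e^{x^4}\bigr|=O(1/k).
\]
The monomial $w_1\cdots w_{2h}$ enters $x^{2h}$ with coefficient $(2h)!\,M^{-2h}$, and hence
\[
b'_{k,h}=g_k\frac{(2h-1)!!}{(4k)^{2h}}\sum_{i\ge0}(-1)^i\rho_{2i}\,\frac{h(h-1)\cdots(h-i+1)}{k^i}.
\]
The last fraction lies in $[0,1]$ and differs from $(h/k)^i$ by at most $i^2/k$. We arrive at the following theorem.

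\begin{theorem}\label{thm:joint}
Uniformly in integers $0\le h\le k$,
\[
b'_{k,h}=g_k\,\frac{(2h-1)!!}{(4k)^{2h}}\,e^{h^2/k^2}\bigl(1+O(1/k)\bigr).
\]
In particular, $b'_k=\sqrt2\,e\,(8ek)^{-k}g_k\bigl(1+O(1/k)\bigr)$.
\end{theorem}

\subsection{Proving relation (\ref{CRS})}
By (\ref{LZ}), $|\Lambda'(1)|^2=N^2Z(0)^2/4+Z'(0)^2$, so
\[
\frac{4^kb_k}{g_k}=\sum_{h=0}^k\binom kh\frac{4^hb'_{k,h}}{g_k}.
\]
We have $\langle J_1^2\rangle=\psi''(0)=1/(M+1)$, and $\tr J=0$ gives $\langle J_1J_2\rangle=-1/(M^2-1)$. The term with $h=1$ is thus exactly $k/(4k^2-1)$. By Theorem~\ref{thm:joint}, the term with $h=2$ is $3/(32k^2)+O(k^{-3})$. Since $\binom kh(2h-1)!!\le(2k)^h$, the general term is $O((2k)^{-h})$ with an absolute constant. Summing over $h$ proves the relation observed by Conrey, Rubinstein, and Snaith.

\begin{theorem}\label{thm:CRS}
As $k\to\infty$,
\[
b_k=4^{-k}\prod_{j=0}^{k-1}\frac{j!}{(k+j)!}\cdot\Bigl(1+\frac1{4k}+\frac3{32k^2}+O(k^{-3})\Bigr).
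\]
\end{theorem}

\section{The general case of higher derivatives}\label{s:general}

In this section we fix a positive integer $L$ and assume that $n_j\le L$ for all $j$.

\subsection{Derivatives of $\Lambda$}
In view of (\ref{bJ}), we apply Lemma~\ref{lm:int} with
\[
f_j(x)=(1+x/\sqrt M)^{n_j},\qquad f_{k+j}(x)=(1-x/\sqrt M)^{n_j},\qquad1\le j\le k.
\]
For real $u$, put $z=1+iu/\sqrt M$. Since $|z|\ge1$, we have, uniformly in $u$,
\[
\widehat f_j(iu)=\E\bigl(z+\xi/\sqrt M\bigr)^{n_j}
=z^{n_j}\Bigl(1+\frac{n_j(n_j-1)}{2Mz^2}+O(M^{-2})\Bigr),
\]
and $\widehat f_{k+j}(iu)$ is the complex conjugate of this number. The same expansion shows that $t_{j,a}=O(M^{-a/2})$ for $a\le L$, whereas $t_{j,a}=0$ for $a>L$. By Lemma~\ref{lm:L}, $\mathcal L_t(R)=1+O(1/k)$ on the whole real axis. Hence
\[
P(u)=\Bigl(1+\frac{u^2}M\Bigr)^{|\bn|}\exp\Bigl(\frac{\operatorname{Re}z^{-2}}{2k}\sum_{j=1}^kn_j(n_j-1)\Bigr)\bigl(1+O(1/k)\bigr).
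\]
The first factor lies between $1$ and $e^{Lu^2/2}$. Also, $|z^{-2}|\le1$ and $\operatorname{Re}z^{-2}=1+O(u^2/M)$. Integration against the Gaussian measure of variance $1/(2k)$ now yields the following statement.

\begin{theorem}\label{thm:Lambda}
Uniformly in $n_1,\dots,n_k\in\{0,\dots,L\}$,
\[
b(\bn)=4^{-|\bn|}g_k\exp\Bigl(\frac1k\sum_{j=1}^k\binom{n_j}2\Bigr)\bigl(1+O(1/k)\bigr).
\]
In particular, $b(n,\dots,n)\sim e^{n(n-1)/2}\,4^{-nk}g_k$ for every fixed $n$.
\end{theorem}

\begin{remark}
The rule that each differentiation contributes $N/2$ thus gives the correct asymptotic equivalent for $b(n,\dots,n)$ only when $n\le1$.
\end{remark}

\subsection{Derivatives of $Z$}
We now also fix $\epsilon>0$ and assume that every value occurring among the $n_j$ occurs at least $\epsilon k$ times. Let
\[
\He_n(u)=(-1)^ne^{u^2/2}\frac{d^n}{du^n}e^{-u^2/2}=\E(u+i\xi)^n
\]
be the monic Hermite polynomials. For $f(x)=x^n$ we have $\widehat f^{\,(a)}(iu)=i^{\,n-a}\He_n^{(a)}(u)$. Formula (\ref{b'J}) and Lemma~\ref{lm:int} therefore give
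\begin{equation}\label{exact}
b'(\bn)=\frac{g_k}{(8k)^{|\bn|}}\sqrt{\frac k\pi}\int_{\mathbb R}du\,\Omega(u)\,\mathcal L_t(R),
\qquad\Omega(u)=e^{-ku^2}\prod_{j=1}^k\He_{n_j}(u)^2,
\end{equation}
with $t_{j,a}=t_{k+j,a}=(-i)^a\He_{n_j}^{(a)}(u)/\He_{n_j}(u)$. The integrand extends to an entire function of $u$.

Let $E$ be the set of zeros of $\Omega$, all of which are real. If a complex number $u$ is at distance at least $\delta$ from $E$, then $|t_{j,a}|\le(L/\delta)^a$. Put
\[
\nu_a(u)=\frac1k\sum_{j=1}^k\frac{\He_{n_j}^{(a)}(u)}{\He_{n_j}(u)}.
\]
Then $m_2(t)=\nu_1^2-\nu_2$ and $m_4(t)=\nu_4-4\nu_1\nu_3+6\nu_1^2\nu_2-3\nu_1^4$. For fixed $\delta$, Lemma~\ref{lm:L} gives, uniformly in such $u$,
\begin{equation}\label{Psi}
\mathcal L_t(R)=e^{\Psi(u)}\bigl(1+O(1/k)\bigr),\qquad
\Psi=\nu_1^4-2\nu_1^2\nu_2+\nu_1\nu_3+\frac{\nu_2^2-\nu_4}4,
\end{equation}
and $\Psi$ is bounded in this region.

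On the real axis, write $\Omega=e^{2k\mathcal V}$. For $r\in E$, let $\eta_r\in[\epsilon,1]$ be the proportion of indices $j$ with $\He_{n_j}(r)=0$. Then
\begin{equation}\label{sigma}
\mathcal V'(u)=-u+\sum_{r\in E}\frac{\eta_r}{u-r},\qquad
\sigma(u):=-\mathcal V''(u)=1+\sum_{r\in E}\frac{\eta_r}{(u-r)^2}\ge1.
\end{equation}
So $\mathcal V$ has exactly one critical point in each component of $\mathbb R\setminus E$, and this point is a nondegenerate maximum. By (\ref{sigma}), the critical points stay bounded and stay away from $E$, with bounds depending only on $L$ and $\epsilon$. We take $\delta<1$ smaller than half of this distance and smaller than half of the distance between any two points of $E$.

It remains to control the neighborhoods of $E$. On a circle $|u-r|=\delta$ with $r\in E$, we have $|\Omega|\le(C\delta^{2\epsilon})^k$, where $C$ depends only on $L$. By (\ref{Psi}) and the maximum principle, the integrand in (\ref{exact}) is $O((C\delta^{2\epsilon})^k)$ inside this circle. On the other hand, $\max_{\mathbb R}\Omega\ge c^k$ with $c=c(L)>0$, as we see by evaluating $\Omega$ at a fixed point to the right of all zeros of $\He_1,\dots,\He_L$. We fix $\delta$ so small that $C\delta^{2\epsilon}<c/2$, which makes these neighborhoods exponentially negligible.

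On the rest of the real axis we use (\ref{Psi}) and Laplace's method. The error is uniform, because $\sigma\ge1$ and the derivatives of $\mathcal V$ and $\Psi$ are uniformly bounded near the critical points. This proves the next theorem.

\begin{theorem}\label{thm:Z}
Suppose that $n_j\le L$ and that every value occurring among the $n_j$ occurs at least $\epsilon k$ times. Then
\[
b'(\bn)=\frac{g_k}{(8k)^{|\bn|}}\sum_{u\in\mathbb R:\ \mathcal V'(u)=0}\frac{\Omega(u)\,e^{\Psi(u)}}{\sqrt{\sigma(u)}}\,\bigl(1+O(1/k)\bigr),
\]
where $\Omega$, $\Psi$, $\mathcal V'$, and $\sigma$ are given by (\ref{exact})--(\ref{sigma}) and the implied constant depends only on $L$ and $\epsilon$.
\end{theorem}

\subsection{Equal orders}
Let all $n_j$ be equal to $n$. The critical points satisfy $\He_n'=u\He_n$, so they are the zeros of $\He_{n+1}$. Differentiating the Hermite equation gives $\nu_{a+2}=u\nu_{a+1}-(n-a)\nu_a$. At a critical point we thus have
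\[
\nu_1=u,\quad\nu_2=u^2-n,\quad\nu_3=u^3-(2n-1)u,\quad\nu_4=u^4-3(n-1)u^2+n(n-2),
\]
and therefore
\[
\sigma=1+\nu_1^2-\nu_2=n+1,\qquad\Psi=\frac n2+\frac{(n+1)u^2}4.
\]

To select the dominant points, note that $F=e^{-u^2/2}\He_n$ satisfies $F''+uF'+(n+1)F=0$. The even function $(n+1)F^2+F'^2$ has derivative $-2uF'^2$, so it strictly decreases for $u>0$ (this is Sonin's classical argument). Hence $\Omega=F^{2k}$ is largest at the critical points nearest to the origin, and the other critical points give exponentially smaller terms. Theorem~\ref{thm:Z} takes the following form.

\begin{theorem}\label{thm:pure}
Fix $n\ge0$, and let $u_n$ be the smallest nonnegative zero of $\He_{n+1}$. Then
\[
b'(n,\dots,n)=C_n\,g_k\biggl(\frac{\He_n(u_n)^2\,e^{-u_n^2}}{(8k)^n}\biggr)^{k}\bigl(1+O(1/k)\bigr),
\]
where
\[
C_n=\frac{e^{n/2}}{\sqrt{n+1}}\quad\text{for even }n,\qquad
C_n=\frac{2\,e^{n/2+(n+1)u_n^2/4}}{\sqrt{n+1}}\quad\text{for odd }n.
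\]
For even $n$ we have $u_n=0$ and $|\He_n(0)|=(n-1)!!$.
\end{theorem}

\begin{remark}
For $n=1$ we have $u_1=1$ and $C_1=\sqrt2\,e$, in agreement with Theorem~\ref{thm:joint}. For $n=2$ the formula reads $b'(2,\dots,2)\sim(e/\sqrt3)\,(8k)^{-2k}g_k$, and for $n=3$ we have $u_3^2=3-\sqrt6$.
\end{remark}

\section{Conclusion}

We have proved relation (\ref{CRS}) and obtained its counterparts for every fixed derivative of $\Lambda$ and of $Z$. The results concern the random matrix constants (\ref{def}); their identification with moments of derivatives of the zeta function is the content of the conjectures in \cite{CRS} and \cite{KW}.

The integrality of $k$ was used in an essential way, since $2k$ is the size of the matrix in (\ref{Phi}). We expect Theorems~\ref{thm:CRS} and~\ref{thm:pure} to hold also for the real exponents considered in \cite{AKW} and \cite{AGKW}. It would also be interesting to let the order of the derivative grow with $k$, which requires keeping track of the dependence on $K$ in Lemma~\ref{lm:R}.

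\appendix

\section{Bounding the logarithmic derivatives in (\ref{G1})}\label{s:app}

By (\ref{Bessel}), the function $\phi=\psi'/\psi=\sum_{m\ge1}\phi_my^m$ satisfies $y\phi'+M\phi=y(1-\phi^2)$, that is,
\[
(M+m)\phi_m=\delta_{m,1}-\sum_{i+j=m-1}\phi_i\phi_j.
\]
So $\phi$ is odd. It is majorized coefficientwise by the power series solution of $X=(y/M)(1+X^2)$, whose nonzero coefficients in the variable $y/M$ are the Catalan numbers. We thus have
\begin{equation}\label{phi-coef}
\phi_{2m}=0,\qquad\phi_1=\frac1{M+1},\qquad\phi_3=-\frac1{(M+1)^2(M+3)},\qquad|\phi_m|\le\Bigl(\frac2M\Bigr)^m.
\end{equation}
In particular, $\phi$ is holomorphic for $|y|<k$, and $|\phi|\le1/9$ for $|y|\le k/10$.

Next, $q(x)=e^{-x}\chi(x)$ is a polynomial of degree $k$ with $q(0)=1$, by (\ref{psichi}). It is a reverse Bessel polynomial in $-x$, and the bound on its zeros that we need is classical (see \cite{Gro}). For completeness we derive it. By (\ref{Bessel}),
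\[
xq''+(2x-M)q'-Mq=0,
\]
so the zeros $x_1,\dots,x_k$ are simple. Evaluating this equation at $x_1$ gives
\[
x_1=k-\sum_{l\ne1}\frac1{1-x_l/x_1}.
\]
If $x_1$ has the smallest modulus among the zeros, each term of the sum has real part at most $1/2$. Hence $|x_l|\ge\operatorname{Re}x_1\ge(k+1)/2$ for all $l$.

Finally, $\omega=1+q'/q$ and $\omega(0)=0$, so
\[
\omega(x)=\sum_{l=1}^k\frac{x}{x_l(x-x_l)}.
\]
For $|x|\le k/10$ this function is holomorphic, and
\[
|\omega(x)|\le k\cdot\frac{k/10}{(k/2)(2k/5)}=\frac12.
\]

\end{document}
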